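\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\title[A complexity one progression in short ranges]{Polynomial Bounds for a Complexity One Polynomial Progression: All Moduli and Short Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P,Q\in\Z[y]$ be linearly independent with zero constant terms, and let $r$ be the least degree of a nonzero linear combination of them. We count the progressions $(x,x+P(y),x+Q(y),x+P(y)+Q(y))$ in $\Z/N\Z$ with $1\le y\le M$, for every $N$ and $M$, up to an error
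$$O\big((1/\ell(N)+N/M^r)^c\big),$$
where $\ell(N)$ is the least prime factor of $N$. Neither term can be dropped. For prime $N$ this is a power saving as soon as $M\ge N^{1/r+\varepsilon}$. When the degrees of $P$ and $Q$ differ, we prove more generally that rectangles with sides $P(y),Q(y)$ are controlled by the box norm with polynomial bounds, even at the scale of the integer problem. It follows that subsets of $\{1,\dots,N\}$ lacking $(x,x+y^{d_1},x+y^{d_2},x+y^{d_1}+y^{d_2})$, where $d_1\ne d_2$, have density $O((\log N)^{-c})$.
\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem \cite{S}, dense sets of integers contain arithmetic progressions of every length, and Gowers \cite{G} proved this with reasonable bounds. Bergelson and Leibman \cite{BL} extended the qualitative statement to progressions $(x,x+P_1(y),\dots,x+P_n(y))$ with $P_i(0)=0$. The bounds known for their theorem depend heavily on the linear relations among the $P_i$.

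\subsection{Polynomial Progressions}
For linearly independent polynomials modulo a prime, power savings are due to Bourgain and Chang \cite{BC} for $(x,x+y,x+y^2)$ and to Peluse \cite{P1} in general. Bergelson and Best \cite{BB} studied such progressions for composite moduli. Over the integers $y$ runs through a much shorter interval than $x$. This difficulty was overcome for polynomials of distinct degrees by Peluse and Prendiville \cite{PP} and Peluse \cite{P2}, and for the corresponding corners in \cite{PPS,KMPWW}. Among linearly dependent progressions in the integers, there are bounds for arithmetic progressions with polynomial difference (see \cite{AS}) and for $(x,x+y,x+2y,x+y^3)$ \cite{BGS}.

\subsection{A Progression of Complexity One}
Fix linearly independent $P,Q\in\Z[y]$ with $P(0)=Q(0)=0$. For functions on $\Z/N\Z$, put
\begin{align*}
\Lambda(f_0,f_1,f_2,f_3)&=\E_{x}\E_{y\in[M]}f_0(x)f_1(x+P(y))f_2(x+Q(y))f_3(x+P(y)+Q(y)),\\
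\Lambda^1(f_0,f_1,f_2,f_3)&=\E_{x,u,v}f_0(x)f_1(x+u)f_2(x+v)f_3(x+u+v).
\end{align*}
The following results concern $1$-bounded functions, prime $N$, and $y$ running over all residues. Kuca \cite{K} proved that $\Lambda=\Lambda^1+o(1)$. Leng \cite{L1} bounded the error by the reciprocal of an iterated logarithm, and deduced the same bound for the density of sets lacking the progression. He later improved the density bound to $\exp(-\log^cN)$ \cite{L2}. Altman and Sawhney \cite{AS} obtained the error $\exp(-c(\log\log N)^c)$ for a wider class of progressions. These proofs all use inverse theorems for the Gowers norms.

\subsection{Main Results}
Let $d_1=\deg P$ and $d_2=\deg Q$, and let $r$ be the least degree of a nonzero linear combination of $P$ and $Q$. Write $\ell(N)$ for the least prime factor of $N$. All constants may depend on $P$ and $Q$.

\begin{theorem}\label{count}
There is $c>0$ such that for all integers $N\ge2$, $M\ge1$ and all $1$-bounded $f_0,\dots,f_3\colon\Z/N\Z\to\mathbb C$,
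$$\Lambda(f_0,f_1,f_2,f_3)=\Lambda^1(f_0,f_1,f_2,f_3)+O\bigg(\Big(\frac1{\ell(N)}+\frac N{M^r}\Big)^c\bigg).$$
\end{theorem}

The average over all residues $y$ is the case $M=N^2$, where the error is $O(\ell(N)^{-c})$.

Both terms in the error are needed. Taking the $f_j$ to be characters, we can make $\Lambda-\Lambda^1$ equal to
$$\cS(\alpha,\beta)=\E_{y\in[M]}e(\alpha P(y)+\beta Q(y))$$
for any nonzero $(\alpha,\beta)\in(\frac1N\Z/\Z)^2$. If $M^r=o(N)$, one of these sums is $1-o(1)$. Also, $(P(y),Q(y))$ takes at most $\ell(N)$ values modulo $\ell(N)$, so by Parseval's identity one of the sums has modulus at least $(\ell(N)+1)^{-1/2}$.

\begin{corollary}
Suppose that $A\subseteq\Z/N\Z$ contains no four distinct points $x$, $x+P(y)$, $x+Q(y)$, $x+P(y)+Q(y)$ with $y\in[M]$. Then $|A|\ll N(1/\ell(N)+N/M^r)^c$ for some $c>0$. In particular, $|A|\ll N^{1-c\varepsilon}$ if $N$ is prime, $0<\varepsilon\le1$ and $M\ge N^{1/r+\varepsilon}$.
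\end{corollary}
\begin{proof}
Take $f_j=1_A$, so that $\Lambda^1\ge(|A|/N)^4$. Only roots of $PQ(P^2-Q^2)$ modulo $\ell(N)$ contribute to $\Lambda$, so $\Lambda\ll1/\ell(N)+1/M$. Now apply Theorem \ref{count}.
\end{proof}

We deduce Theorem \ref{count} from a two-dimensional estimate. Let $G_i=\Z/N_i\Z$ and $G=G_1\times G_2$. Writing $P,Q$ for $P(y),Q(y)$, put
\begin{align*}
\cR(f_0,f_1,f_2,f_3)&=\E_{x\in G,\,y\in[M]}f_0(x_1,x_2)f_1(x_1+P,x_2)f_2(x_1,x_2+Q)f_3(x_1+P,x_2+Q),\\
\|f\|_\square^4&=\E_{x,x'\in G}f(x_1,x_2)\overline{f(x_1',x_2)f(x_1,x_2')}f(x_1',x_2').
\end{align*}

\begin{theorem}\label{box}
There is $C$ with the following property. Let $K\ge2$, let $f_0,\dots,f_3\colon G\to\mathbb C$ be $1$-bounded, and assume one of the following:
\begin{itemize}
\item[(A)] $d_1\ne d_2$, $N_1\le KM^{d_1}$ and $N_2\le KM^{d_2}$;
\item[(B)] $d_1=d_2$, $N_1=N_2\le KM^r$, and each $f_j$ is a function of $x_1+x_2$.
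\end{itemize}
If $|\cR(f_0,f_1,f_2,f_3)|\ge1/K$ and $M\ge K^C$, then $\|f_j\|_\square\ge K^{-C}$ for every $j$.
\end{theorem}

For functions of $x_1+x_2$, the form $\cR$ is $\Lambda$ and the box norm is the $U^2$ norm. In case (A), $N_i$ may be so large that the rectangles rarely wrap around, and so the theorem also applies to the integers.

\begin{theorem}\label{popular}
Let $1\le d_1<d_2$. There is $C$ with the following property. Let $Z$ be a finite abelian group, let $g_1,g_2\in Z$, let $A\subseteq Z$ have density $\delta$, and let $0<\varepsilon<1/2$. Then for some integer $1\le y\le\exp(\varepsilon^{-C})$,
$$\E_{z\in Z}1_A(z)1_A(z+y^{d_1}g_1)1_A(z+y^{d_2}g_2)1_A(z+y^{d_1}g_1+y^{d_2}g_2)\ge\delta^4-\varepsilon.$$
\end{theorem}

\begin{corollary}
Let $1\le d_1<d_2$. A subset of $[N]$ containing no progression $(x,x+y^{d_1},x+y^{d_2},x+y^{d_1}+y^{d_2})$ with $y\ge1$ has density $O((\log N)^{-c})$ for some $c>0$. So does a subset of $[N]^2$ containing no axis-parallel rectangle of width $y^{d_1}$ and height $y^{d_2}$ with $y\ge1$.
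\end{corollary}
\begin{proof}
Embed the set in $\Z/2N\Z$ or $(\Z/2N\Z)^2$, where it has density $\delta$, say, and take $\varepsilon=\delta^4/2$. The configuration found does not wrap around unless $2\exp(d_2\varepsilon^{-C})>N$.
\end{proof}

\subsection{Bounds and Further Work}
Our exponents are effective but very small, because the proof begins with PET induction. We do not know whether $c$ in Theorem \ref{count} can be taken independent of $P$ and $Q$. Theorem \ref{popular} is limited to monomials because its proof rescales $y$.

One might also hope for a power saving for all the polynomial cubes of \cite[Conjecture 3]{L1}. This is false. In Appendix \ref{cubes} we construct sets of density $\exp(-O(\sqrt{\log N}))$ modulo a prime that avoid the cube generated by $y,y^2,\dots,y^{12}$.

\section{Notation}\label{notation}

We adopt the following conventions.
\begin{itemize}
\item $[X]=\Z\cap[1,X]$, $[\pm X]=\Z\cap[-X,X]$, $\T=\mathbb R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, and $\widehat G_i=\frac1{N_i}\Z/\Z$.
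\item The leading coefficients of $P,Q$ are $p_0,q_0$, and $d=d_1+d_2$.
\item $X\lesssim Y$ means $X\le K^{O(1)}Y$. A number is \emph{large} if its modulus is $\gtrsim1$, and a subset of a finite set is \emph{large} if its density is. \emph{Few} means $\lesssim1$.
\item $M$ exceeds a sufficiently high power of $K$. This power, and the exponents in the conclusion of a statement, may depend on the exponents in its hypotheses. Bounds for a family of objects are uniform over the family.
\item In Sections \ref{pet}--\ref{equi}, the numbers $N_1,N_2$ satisfy the conditions in (A) or (B). The restriction on the functions in (B) is imposed only in Section \ref{rect}.
\item Inputs of multilinear forms, and complex-valued functions called $b,c,g,u,W$, are $1$-bounded. Complex conjugation is $\cC$.
\item $\Delta_hf(x)=f(x)\overline{f(x+h)}$ and $\partial_h\phi(x)=\phi(x+h)-\phi(x)$. For a tuple $h$ these operators are iterated.
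\end{itemize}

For subgroups $L_1,\dots,L_s$ of a finite abelian group, let
$$\|f\|_{L_1,\dots,L_s}^{2^s}=\E_x\E_{h\in L_1\times\dots\times L_s}\Delta_hf(x).$$
This seminorm can only increase when a subgroup is added to the list. It is the $U^s$ norm when every $L_i$ is the whole group. On $G$, we write $\|f\|_{a,b}$ when the list consists of $a$ copies of $H_1=G_1\times0$ and $b$ copies of $H_2=0\times G_2$. Thus $\|f\|_{1,1}=\|f\|_\square$.

A function of $h_1,\dots,h_n$ has \emph{lower order} if it is a product of $1$-bounded functions, each independent of some $h_i$. Applying Cauchy--Schwarz $n$ times shows that if $b$ has lower order and $B$ is a finite product set, then
\begin{equation}\label{CS}
|\E_{h\in B}\Psi(h)b(h)|^{2^n}\le\E_{h^0,h^1\in B}\prod_{\omega\in\{0,1\}^n}\cC^{|\omega|}\Psi(h^\omega),\qquad h^\omega=(h_1^{\omega_1},\dots,h_n^{\omega_n}).
\end{equation}

\begin{lemma}[Weyl's inequality; see {\cite[Proposition 2.2]{GT2}}]\label{weyl}
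Let $\pi(x)=\sum_{\mathbf i}\gamma_{\mathbf i}x^{\mathbf i}$ be a real polynomial of degree $O(1)$ in $n=O(1)$ variables, and let $0<\eta<1/2$. Suppose that $|\E_{x\in[X_1]\times\dots\times[X_n]}e(\pi(x))|\ge\eta$. Then either some $X_i\le\eta^{-O(1)}$, or there is a positive integer $q\le\eta^{-O(1)}$ with $\|q\gamma_{\mathbf i}\|\le\eta^{-O(1)}X^{-\mathbf i}$ for all $\mathbf i\ne0$.
\end{lemma}

For top degree coefficients the same holds on any translate of the box. Suppose that $\cS(\alpha,\beta)$ is large. Applying the lemma to the coefficients of $y^{\max(d_1,d_2)}$ and $y^r$, we find $1\le q\lesssim1$ with
\begin{equation}\label{major}
\|q\alpha\|\lesssim M^{-d_1},\quad\|q\beta\|\lesssim M^{-d_2}\quad\text{if }d_1\ne d_2;\qquad\|q\alpha\|,\|q\beta\|\lesssim M^{-r}\quad\text{if }d_1=d_2.
\end{equation}
So under the size conditions in (A) or (B), $\cS$ is large at only few points of $\widehat G_1\times\widehat G_2$.

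A slot of a multilinear form is \emph{controlled} by a seminorm if, whenever the form is large, the input $f$ in that slot has large seminorm. Write the form as $\E f\cD$, where $\cD$ is the \emph{dual function} of the slot. If the form is large, then by Cauchy--Schwarz it stays large when $f$ is replaced by $\overline\cD$, so $\cD$ has large seminorm. This is \emph{stashing} \cite{M}. It lets us keep the form large while replacing $f$ by
\begin{itemize}
\item an $H$-invariant function, if the seminorm is $\|\cdot\|_H$;
\item a character, if it is $\|\cdot\|_{U^2}$;
\item a function $b(x_1)e(\psi(x_1)x_2)$ with $\psi\colon G_1\to\widehat G_2$, if it is $\|\cdot\|_{0,2}$;
\item a function $b(x_1)c(x_2)$, if it is $\|\cdot\|_{1,1}$.
\end{itemize}

Moving the base point to another vertex of the rectangle replaces $(P,Q)$ by $(\pm P,\pm Q)$. Exchanging the coordinates exchanges $P$ and $Q$. Our hypotheses are invariant under these changes, and ``by symmetry'' refers to them.

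\section{An Overview of the Proof}

Once Theorem \ref{box} is known, stashing reduces Theorems \ref{count} and \ref{popular} to estimates for $\cS$. This is done in Section \ref{deduce}.

To prove Theorem \ref{box}, we first obtain control by $\|\cdot\|_{s,s}$ for some $s$ (Section \ref{pet}). Peluse's degree lowering method then reduces us to inputs of the shape $e(\phi(x_1)x_2)$. A second degree lowering, applied to the frequency function $\phi$, lets us assume that $\phi$ is a Freiman homomorphism (Section \ref{lower}). It remains to show, roughly, that if $e(\phi(P(y))Q(y))$ has a large mean, then $\phi$ takes few values.

In \cite{L1,L2} the corresponding step is carried out on a nilmanifold. We avoid the associated losses by never describing $\phi$ explicitly (Section \ref{equi}). Suppose for example that $(P,Q)=(y,y^2)$. Weyl differencing shows, up to constant factors, that the phase
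$$\phi(h_1)h_2h_3+\phi(h_2)h_1h_3+\phi(h_3)h_1h_2$$
correlates with a function of lower order. This property survives addition of such phases and dilation of the variables by \emph{arbitrary} integers, with polynomial losses. Subtracting the phases at $(uh_1,vh_2,h_3)$ and $(vh_1,uh_2,h_3)$ cancels the third term, and applies to the first term the operator
$$\nabla_{u,v}\phi(n)=v\phi(un)-u\phi(vn).$$
A second subtraction cancels the second term. Thus $\nabla_{u,v}\nabla_{u',v'}\phi$ is essentially zero, so $\phi$ behaves like a first order differential operator.

At this point we must use a special property of $\Z$. Indeed, over a polynomial ring the bi-additive map $(u,v)\mapsto2u'v-uv'$, where primes now denote derivatives, vanishes at every point $(y,y^2)$. What we use is that an approximately additive function on a full interval of integers is approximately linear (Lemma \ref{stable}). It forces $\phi$ to be linear on short progressions. Factors can then be moved in and out of the argument of $\phi$, so the three terms above become equivalent, and a single term is handled by Weyl's inequality.

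\section{From Box Norm Control to Szemer\'edi's Theorem}\label{deduce}

In this section we assume Theorem \ref{box}. For a probability measure $\sigma$ on $G$, let $\cR_\sigma$ be the form obtained from $\cR$ by replacing $(P,Q)$ with $(P+u,Q+v)$ and averaging over $(u,v)\sim\sigma$. Put $\hat\sigma(\alpha,\beta)=\E_{(u,v)\sim\sigma}e(\alpha u+\beta v)$.

\begin{lemma}\label{compare}
Assume (A) or (B). If $(\cR-\cR_\sigma)(f_0,\dots,f_3)$ is large, then $\cS(\alpha,\beta)(1-\hat\sigma(\alpha,\beta))$ is large for some $(\alpha,\beta)\in\widehat G_1\times\widehat G_2$.
\end{lemma}
\begin{proof}
The form $\cR_\sigma$ is an average of values of $\cR$ at translates of the $f_j$. Hence every slot of $\frac12(\cR-\cR_\sigma)$ is controlled by the box norm. By stashing we may replace each $f_j$ in turn by a product $b_j(x_1)c_j(x_2)$. In case (B) the dual functions are functions of $x_1+x_2$, and we take this product to be a character of $x_1+x_2$.

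For these inputs, the average over rectangles with sides $u,v$ is
$$\E_{x_1}(b_0b_2)(x_1)(b_1b_3)(x_1+u)\cdot\E_{x_2}(c_0c_1)(x_2)(c_2c_3)(x_2+v).$$
Its Fourier coefficients in $(u,v)$ have $\ell^1$ norm at most $1$, and the lemma follows.
\end{proof}

\subsection{Deducing Theorem \ref{count}}
We may assume that $N\le M^r$ and that $|\Lambda-\Lambda^1|=4/K$ for some $K\ge2$. We must show that $\ell(N)\lesssim1$ or $M^r/N\lesssim1$. If $M\lesssim1$, the first holds. Otherwise apply Lemma \ref{compare} to the functions $f_j(x_1+x_2)$, with $N_1=N_2=N$ and $\sigma$ uniform. By \eqref{major} we get $(\alpha,\beta)\ne0$ and $1\le q\lesssim1$ with $\|q\alpha\|,\|q\beta\|\lesssim M^{-r}$. If $q<\ell(N)$, then $q$ is coprime to $N$ and one of these two quantities is at least $1/N$. In either case we are done. \qed

\subsection{Deducing Theorem \ref{popular}}
Put $K=\lceil1/\varepsilon\rceil$. It suffices to prove the theorem with $O(1/K)$ in place of the last $\varepsilon$. For $u,v\in\Z$ let
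$$F(u,v)=\E_z1_A(z)1_A(z+ug_1)1_A(z+vg_2)1_A(z+ug_1+vg_2).$$
Let $\sigma_{q,L}$ be the law of $(q^{d_1}(n_1-n_1'),q^{d_2}(n_2-n_2'))$, where $n_i,n_i'\in[L^{d_i}]$ are independent and uniform. Let $K_1$ be a sufficiently high power of $K$, and put $R=K_1!$. We claim that if $M=K_1RL$, then
\begin{equation}\label{smooth}
\E_{y\in[M]}(F-F*\sigma_{R,L})(y^{d_1},y^{d_2})=O(1/K).
\end{equation}
Take $(P,Q)=(y^{d_1},y^{d_2})$, $N_i=KM^{d_i}$ and $\sigma=\sigma_{R,L}$. Define $f_z$ on $G$ by $f_z(x)=1_A(z+x_1g_1+x_2g_2)$ for $0\le x_i<N_i$. Up to an error $O(1/K)$ from wrapping around, the left side of \eqref{smooth} is $\E_z(\cR-\cR_\sigma)(f_z,\dots,f_z)$. If $\cS(\alpha,\beta)$ is large, the integer $q$ in \eqref{major} divides $R$, so $|1-\hat\sigma(\alpha,\beta)|\lesssim RL/M=1/K_1$. By Lemma \ref{compare} and the choice of $K_1$, each $z$ therefore contributes at most $1/K$. This proves \eqref{smooth}.

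For $0\le j\le K$ put
$$L_j=(K_1^2R)^{K-j},\qquad\sigma_j=\sigma_{R^j,L_j},\qquad\mathcal E_j=(F*\sigma_j)(0,0).$$
Two applications of Cauchy--Schwarz give $\delta^4\le\mathcal E_j\le1$. So there is $j<K$ with $\mathcal E_{j+1}\le\mathcal E_j+1/K$. Let $F'=F*\sigma_{j+1}$ and $Y=R^j\cdot[L_j/K_1]$. Applying \eqref{smooth} with $R^{jd_i}g_i$ in place of $g_i$ and $L=L_{j+1}$ gives
$$\E_{y\in Y}F(y^{d_1},y^{d_2})=\E_{y\in Y}F'(y^{d_1},y^{d_2})+O(1/K).$$
As $\max Y\le\exp(K^{O(1)})$, it is enough to bound $F'(u,v)$ from below at $(u,v)=(y^{d_1},y^{d_2})$, $y\in Y$.

Write $\sigma_j=\tau_1\otimes\tau_2$. Translating $\sigma_j$ by $(u,v)$, or convolving it with $\sigma_{j+1}$, changes it by $O(1/K)$ in total variation. If $H\colon\Z\to[0,1]$ is positive definite, then so is $H-H*\tau_2$, because $\hat\tau_2\le1$. Hence $|(H-H*\tau_2)(v)|\le(H-H*\tau_2)(0)$, which gives
$$H(v)\ge2(H*\tau_2)(0)-H(0)-O(1/K).$$
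The same holds for $u$ and $\tau_1$. Now $F'$ is positive definite in each variable, and therefore $F''(u)=\sum_{n}\tau_2(n)F'(u,n)$ is positive definite. We obtain
$$F'(u,v)\ge2F''(u)-F'(u,0)-O(1/K),\qquad F''(u)\ge2\mathcal E_j-F''(0)-O(1/K).$$
Both $F'(u,0)$ and $F''(0)$ are at most $F'(0,0)=\mathcal E_{j+1}$. Thus $F'(u,v)\ge4\mathcal E_j-3\mathcal E_{j+1}-O(1/K)\ge\delta^4-O(1/K)$. \qed

\section{PET Induction}\label{pet}

We use the following result of Kravitz, Kuca and Leng \cite[Theorem 1.6]{KKL}. Let $\mathbf p_1,\dots,\mathbf p_k\in\Z^2[y]$ be nonconstant with nonconstant differences. Let $\mathbf p_j$ have degree $m_j$ and leading coefficient $v_j$, where $k,m_j=O(1)$. There are $t,C=O(1)$, independent of the coefficients, with the following property. Let $M\ge C\eta^{-C}$, let $L$ be sufficiently large in terms of $M$ and the coefficients, and let $f_0,\dots,f_k$ be $1$-bounded and supported on $[L]^2$. Then
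$$\Big|\sum_x\E_{y\in[M]}f_0(x)\prod_{j=1}^kf_j(x+\mathbf p_j(y))\Big|\ge\eta L^2\quad\Longrightarrow\quad\sum_x\E_h\Delta_hf_0(x)\ge C^{-1}\eta^CL^2.$$
Here $h$ consists, for each $j$, of $t$ independent copies of $(n-n')v_j$ with $n,n'$ uniform in $[\pm M^{m_j}]$.

\begin{lemma}\label{kkl}
Let $\mathbf p_j,m_j,v_j$ be as above, except that differences may be constant. Let $f_0,\dots,f_k$ be periodic functions on $\Z^2$, with $f_0$ factoring through a finite quotient $G'$. Suppose that the image of $v_j$ generates a subgroup of index $O(1)$ in a subgroup $L_j\le G'$ with $|L_j|\lesssim M^{m_j}$. If $\E_{x,y}f_0(x)\prod_jf_j(x+\mathbf p_j(y))$ is large, then so is the seminorm of $f_0$ along $O(1)$ copies of each $L_j$.
\end{lemma}
\begin{proof}
Merge the terms whose polynomials differ by constants, cut off to $[L]^2$, and let $L\to\infty$. This shows that $\E_{x\in G'}\E_h\Delta_hf_0(x)$ is large. By Cauchy--Schwarz we may assume $t\ge2$. The expression is then nonnegative when any one coordinate of $h$ is fixed. Each value of $(n-n')v_j$ has probability $\lesssim1/|L_j|$. So we may replace the coordinates, one at a time, by uniform elements of the $L_j$.
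\end{proof}

Let $\cD_i$ be the dual function of slot $i$ of $\cR$, and let $\cD_{i,h}$ be the same function formed from the inputs $\Delta_hf_j$. The next lemma rests on Peluse's dual-difference interchange \cite{P1}. Its use for passing control back and forth between slots follows Frantzikinakis and Kuca \cite{FK}.

\begin{lemma}\label{transfer}
Let $i\ne j$, and let $\mathbf H,\mathbf H',\mathbf L$ be lists of $O(1)$ subgroups of $G$, the first two nonempty. Suppose that $\|f_j\|_{\mathbf H'}$ is large whenever $\|\cD_i\|_{\mathbf H}$ is large. If slot $i$ is controlled by $\|\cdot\|_{\mathbf H,\mathbf L}$, then slot $j$ is controlled by $\|\cdot\|_{\mathbf H',\mathbf L}$.

If $\mathbf H'$ is a single subgroup $H'$ and $\mathbf L$ is nonempty, it suffices in the hypothesis that $\|\chi f_j\|_{H'}$ is large for some $\chi$ in a fixed set of few characters. The lemma also holds within the class of inputs with $f_3=1$, and within the class of functions of $x_1+x_2$.
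\end{lemma}
\begin{proof}
Let $\mathbf H$ have length $s$. For $k\in\prod\mathbf H$, expand $\Delta_k\cD_i=\E_{\mathbf y\in[M]^{2^s}}\Pi_{k,\mathbf y}$, using a separate copy of $y$ for each factor. For any subgroup $L$, convexity gives
$$\|\cD_i\|_{\mathbf H,L}^{2^{s+1}}=\E_k\|\Delta_k\cD_i\|_L^2\le\E_{k,\mathbf y}\|\Pi_{k,\mathbf y}\|_L^2=\E_{h\in L}\|\cD_{i,h}\|_{\mathbf H}^{2^s}.$$
If $\cR$ is large, then $\|\cD_i\|_{\mathbf H,\mathbf L}$ is large by stashing. Iterating the inequality shows that $\|\cD_{i,h}\|_{\mathbf H}$ is large for a large set of $h\in\prod\mathbf L$. For these $h$, $\|\Delta_hf_j\|_{\mathbf H'}$ is large, and averaging gives the first claim.

For the second, pigeonhole $\chi$. With $n\ge1$ the length of $\mathbf L$, we have
$$\E_h\|\chi\Delta_hf_j\|_{H'}^2=\E_{k\in H'}\overline{\chi(k)}\,\|\Delta_kf_j\|_{\mathbf L}^{2^n}\le\|f_j\|_{H',\mathbf L}^{2^{n+1}}.$$
The two classes mentioned are preserved by every operation used.
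\end{proof}

\begin{lemma}\label{initial}
Every slot of $\cR$ is controlled by $\|\cdot\|_{s,s}$ for some $s=O(1)$.
\end{lemma}
\begin{proof}
If $d_1\ne d_2$, this follows from Lemma \ref{kkl} and symmetry. If $d_1=d_2$, that lemma controls slot $0$ by copies of $H_1$, $H_2$ and $H_3=\langle(p_0,q_0)\rangle$. We must remove the copies of $H_3$.

Suppose that $\|\cD_0\|_{H_3}$ is large, so that $\cR$ is large for some $H_3$-invariant $f_0$. Restrict to a progression $y=|q_0|y'+y_0$ on which the average stays large. Then $Q_1=(Q(y)-Q(y_0))/q_0$ lies in $\Z[y']$, and $f_0(x)=f_0(x+Q_1\cdot(p_0,q_0))$. Relative to the argument of $f_3$, the other three functions are now evaluated at
$$(p_0Q_1-P,\,-Q(y_0)),\qquad(0,-Q),\qquad(-P,0).$$
The polynomial $p_0Q_1-P$ has degree $r$, and $N_1\lesssim M^r$. So Lemma \ref{kkl} shows that $\|f_3\|_{t,t}$ is large for some $t=O(1)$.

By Lemma \ref{transfer}, slot $3$ is therefore controlled by a list with one copy of $H_3$ fewer, and $O(1)$ more copies of $H_1$ and $H_2$. By symmetry so is slot $0$. Repeat until no copy of $H_3$ is left. Slots $1$ and $2$ follow by symmetry.
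\end{proof}

\section{Degree Lowering}\label{lower}

\subsection{Frequency Functions}
Let $E\subseteq G_1$ and $\phi\colon E\to\widehat G_2$. For $h\in G_1^s$, the function $\partial_h\phi$ is defined at those $x$ for which the cube $x+\{0,1\}^s\cdot h$ lies in $E$. Let $\cN_s(\phi)$ be the proportion of $(x,h)\in G_1^{s+1}$ at which $\partial_h\phi(x)$ is defined and zero. Then
$$\cN_s(\phi)=\E_{n\in G_2}\|1_Ee(n\phi)\|_{U^s}^{2^s},\qquad\cN_{s+t}(\phi)=\E_{h\in G_1^s}\cN_t(\partial_h\phi).$$
The proportion at which $\partial_h\phi(x)=\xi$ is obtained by inserting $e(-n\xi)$ in the first formula, so it is at most $\cN_s(\phi)$.

Suppose now that $E$ is large. We call $\phi$
\begin{itemize}
\item \emph{trivial} if it is constant on a large set, or equivalently if $\cN_1(\phi)$ is large;
\item \emph{Freiman} if it is a Freiman homomorphism of order $2^{d+2}$;
\item \emph{detected} if there are $g\colon G_1\to\mathbb C$ and $\psi\colon G_1\to\widehat G_2$ with
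\begin{equation}\label{detect}
\big|\E_{y\in[M]}g(x+P)\,e\big((\phi(x)+\psi(x+P))Q\big)\big|\gtrsim1\qquad\text{for all }x\in E;
\end{equation}
\item \emph{simply detected} if \eqref{detect} holds with $\psi=0$.
\end{itemize}
A Freiman map induces a well-defined map $\tilde\phi\big(\sum(x_i-x_i')\big)=\sum(\phi(x_i)-\phi(x_i'))$ on sums of at most $2^{d+1}$ differences of elements of $E$. We write $w(h)=\E_x1_E(x)1_E(x+h)$. Given \eqref{detect}, we let $u$ be the function, unimodular on $E$ and zero elsewhere, for which
$$\cG(x,y)=u(x)g(x+P(y))\,e\big((\phi(x)+\psi(x+P(y)))Q(y)\big)$$
has positive mean over $y\in[M]$ for each $x\in E$.

\begin{lemma}\label{reduce}
If all detected Freiman maps are trivial, then all detected maps are trivial. The same holds for simply detected maps.
\end{lemma}
\begin{proof}
Let $\phi$ be detected. We first show that $\cN_s(\phi)$ is large for some $s=O(1)$. If $M'=\lfloor M/K^C\rfloor$ for a suitable $C$, then $\E_{x,y}\E_{h\in[M']^{d_2}}\cG(x,y+\sum h_i)$ is large. By \eqref{CS},
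$$\E_{x,y}\prod_\omega\cC^{|\omega|}\cG\Big(x,y+\sum_ih_i^{\omega_i}\Big)$$
is large for a large set of $(h^0,h^1)$. The factors involving $u$ and $\phi$ multiply to $1_E(x)e(n\phi(x))$, where $n=d_2!\,q_0\prod_i(h_i^0-h_i^1)$. Up to conjugation, each remaining factor has the form $g(x')e(\psi(x')Q(y+a))$, where $x'=x+P(y+a)$ and $a\in\Z$.

The identity $k!\,y^k=\sum_i(-1)^{k-i}\binom ki(z+iy)^k$ gives rational polynomials $R_i$ with $Q(y+a)=\sum_{i=0}^{d_2}R_i(z+iy)$ for all $z$. Choose rational representatives for the values of $\psi$. The factor is then a product of periodic functions on $\Z^2$, evaluated at the points $(x+P(y+a),z+iy)$. Average over $z$ and apply Lemma \ref{kkl} with $G'=L_j=G_1$. It shows that
$$\E_{h^0,h^1}\|1_Ee(n\phi)\|_{U^s}^{2^s}\gtrsim1.$$
Thus $\E_{h^0,h^1}e(n\,\partial_k\phi(x))$ is large for a large set of $(x,k)$. By Lemma \ref{weyl} and $N_2\lesssim M^{d_2}$, the quantity $\partial_k\phi(x)$ takes few values on this set. Hence $\cN_s(\phi)$ is large.

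It remains to show, for $s\ge0$, that if $\cN_{s+2}(\phi)$ is large then so is $\cN_{s+1}(\phi)$. By Lemma \ref{freiman}, for a large set of $h\in G_1^s$ there is a large set $E_h$ on which $\partial_h\phi$ is defined and Freiman. Put $E_h=\emptyset$ for the other $h$. If $x\in E_h$ then $x+\sum h_i\in E$, so $\E_{x,y,h}1_{E_h}(x)\cG(x+\sum h_i,y)$ is large. By \eqref{CS}, so is
$$\E_{h^0,h^1}\E_{x,y}\prod_\omega1_{E_{h^\omega}}(x)\,\cC^{|\omega|}\cG\Big(x+\sum_ih_i^{\omega_i},y\Big).$$
The product of the $\cG$'s has the same shape as $\cG$. So for a large set of $(h^0,h^1)$, the map
$$\phi'(x)=\sum_\omega(-1)^{|\omega|}\phi\Big(x+\sum_ih_i^{\omega_i}\Big)=\sum_\omega(-1)^{|\omega|}\partial_{h^\omega}\phi(x)$$
is detected on a large subset of $\bigcap_\omega E_{h^\omega}$, and simply detected if $\psi=0$. The two sums agree because the terms omitting some $h_i$ cancel. The second sum shows that $\phi'$ is Freiman on this subset, hence trivial. The first shows that $\phi'$ is a translate of $\pm\partial_{h^1-h^0}\phi$. Therefore $\cN_{s+1}(\phi)$ is large.
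\end{proof}

\begin{lemma}\label{simple}
Every simply detected map is trivial.
\end{lemma}
\begin{proof}
By Lemma \ref{reduce} we may assume that $\phi$ is Freiman. Cauchy--Schwarz in $y$ gives
$$\E_h\E_{x,y}\Delta_hu(x)\,\Delta_hg(x+P)\,e(-\tilde\phi(h)Q)\gtrsim1.$$
The inner average has modulus at most $w(h)$. By Fourier expansion it also has modulus at most $\max_\alpha|\cS(\alpha,-\tilde\phi(h))|$. By \eqref{major}, $\tilde\phi(h)$ takes few values on a large set of $h$ with $w(h)$ large. So $\phi(x')-\phi(x)$ is constant on a large set of pairs, and it remains to fix $x$.
\end{proof}

\subsection{Corners}
For distinct degrees, part (i) of the next lemma is a version of the inverse theorems of \cite{PPS,KMPWW}. We give a proof that also covers equal degrees.

\begin{lemma}\label{corner}
Suppose that
$$\E_{x,y}W(x_1,y)f_0(x_1,x_2)f_1(x_1+P,x_2)f_2(x_1,x_2+Q)$$
is large.
\begin{itemize}
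\item[(i)] If $W=1$, then $\|e(\beta x_2)f_2\|_{0,1}$ is large for some $\beta$ in a fixed set of few frequencies.
\item[(ii)] For any $W$, the seminorm $\|f_2\|_{0,2}$ is large.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W=1$, so that the form is $\cR$ with $f_3=1$. Suppose that $\|\cD_2\|_{0,2}$ is large. Then the form is large with $f_2$ replaced by some $b(x_1)e(\phi(x_1)x_2)$. For a large set of $x_2$, it follows that $\phi$ is simply detected on a large set by $g=f_1(\cdot,x_2)$. By Lemma \ref{simple}, $\phi$ takes a constant value $\beta$ on a large part of that set. Hence
$$\sum_\alpha|\hat g(\alpha)|^2|\cS(\alpha,\beta)|^2=\E_{x_1}|\E_yg(x_1+P)e(\beta Q)|^2\gtrsim1.$$
By \eqref{major}, $\hat g$ is large at one of a fixed set of few frequencies. Pigeonholing this frequency over $x_2$, we obtain the first of the implications
\begin{equation}\label{pingpong}
\begin{aligned}
\|\cD_2\|_{0,2}\gtrsim1&\ \Longrightarrow\ \|e(\alpha x_1)f_1\|_{1,0}\gtrsim1,\\
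\|\cD_1\|_{2,0}\gtrsim1&\ \Longrightarrow\ \|e(\beta x_2)f_2\|_{0,1}\gtrsim1,
\end{aligned}
\end{equation}
where $\alpha,\beta$ lie in fixed sets of few frequencies. The second follows by symmetry.

Suppose that slot $1$ is controlled by $\|\cdot\|_{s+2,s}$ with $s\ge1$. By Lemma \ref{transfer} and \eqref{pingpong}, slot $2$ is controlled by $\|\cdot\|_{s,s+1}$, and then slot $1$ is controlled by $\|\cdot\|_{s+1,s-1}$. Starting from Lemma \ref{initial}, we find that slot $1$ is controlled by $\|\cdot\|_{2,0}$. Stashing and \eqref{pingpong} now give (i).

For (ii), use Cauchy--Schwarz to remove $W$ and duplicate $x_2$. The unweighted form is then large at $(\Delta_hf_0,\Delta_hf_1,\Delta_hf_2)$ for a large set of $h\in H_2$. By (i), $\E_{h\in H_2}\|e(\beta x_2)\Delta_hf_2\|_{0,1}^2$ is large for some $\beta$. As in the proof of Lemma \ref{transfer}, this is at most $\|f_2\|_{0,2}^4$.
\end{proof}

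\subsection{Detected Maps Are Trivial}
When $N_1=N_2$, call $\phi$ \emph{symmetric} if
$$\E_{x,x'}b(x)b'(x')e(\phi(x)x'-\phi(x')x)$$
is large for some $b,b'$ supported on $E$. The following proposition is proved in Section \ref{equi}.

\begin{proposition}[Equidistribution]\label{key}
Let $\phi$ be Freiman on a large set $E$. If $d_1=d_2$, assume also that $\phi$ is symmetric. Suppose that for some $t\in G_1$ and $\alpha,\beta\in\T$,
$$\big|\E_{y\in[M]}w(P+t)\,e\big(\tilde\phi(P+t)Q+\alpha P+\beta Q\big)\big|\gtrsim1.$$
Then $\phi$ takes few values.
\end{proposition}

\begin{lemma}\label{detected}
If $d_1\ne d_2$, every detected map is trivial. If $d_1=d_2$, every detected symmetric Freiman map is trivial.
\end{lemma}
\begin{proof}
By Lemma \ref{reduce} we may assume that $\phi$ is Freiman in the first case as well. Since $\E_{x,x'}1_E(x)1_E(x')w(x'-x)=\E w^2$ is large, so is
$$\E_{x,x',y}\cG(x,y)1_E(x')w(x'-x).$$
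Substitute $x=z-P$ and $x'=z+t$, and fix $t$ so that the average stays large. On the support, $\phi(x)=\phi(z+t)-\tilde\phi(P+t)$. So the average becomes
$$\E_{z,y}W(y)\,u(z-P)\,g'(z)\,e(\psi'(z)Q),\qquad W(y)=w(P+t)\,e(-\tilde\phi(P+t)Q),$$
for some $g'$ and $\psi'$.

This is a weighted corner for $(-P,Q)$, with inputs $g'(x_1)e(-\psi'(x_1)x_2)$, $u(x_1)$ and $e(\psi'(x_1)x_2)$. By Lemma \ref{corner}(ii) with the coordinates exchanged, it is controlled, as a linear form in $u$, by $\|u\|_{U^2}$. By stashing, replace $u$ by a character. Fixing $z$ and conjugating gives the hypothesis of Proposition \ref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{box}}\label{rect}
In case (B) we now work with inputs that are functions of $x_1+x_2$. It suffices to prove that
\begin{equation}\label{step}
\|\cD_0\|_{1,2}\gtrsim1\ \Longrightarrow\ \|f_1\|_{1,1}\gtrsim1.
\end{equation}
Indeed, Lemma \ref{transfer} and symmetry then show that if all slots are controlled by $\|\cdot\|_{a,b}$ with $a,b\ge1$, we may lower either index that exceeds $1$. Starting from Lemma \ref{initial}, we reach $\|\cdot\|_{1,1}$.

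So suppose that $\|\cD_0\|_{1,2}^8=\E_{x_1,x_1'}\|\cD_0(x_1,\cdot)\overline{\cD_0(x_1',\cdot)}\|_{U^2}^4$ is large. Fixing $x_1'$, we obtain a function $c$, a large set $E$ and a map $\phi\colon E\to\widehat G_2$ with
\begin{equation}\label{freq}
|\E_{x_2}\cD_0(x_1,x_2)c(x_2)e(\phi(x_1)x_2)|\gtrsim1\qquad\text{for all }x_1\in E.
\end{equation}
In case (B) we have $\cD_0(x)=D(x_1+x_2)$ with $\|D\|_{U^3}$ large, and we take $c=\overline D$. Gowers showed that in this situation $E$ and $\phi$ can be chosen with $\cN_2(\phi)$ large (\cite[Proposition 6.1]{G}; see \cite[Section 5]{GT1} for general groups). By Lemma \ref{freiman} we may therefore assume in case (B) that $\phi$ is Freiman.

By \eqref{freq}, $\cR$ is large with $f_0=b(x_1)c(x_2)e(\phi(x_1)x_2)$ for some $b$ supported on $E$. Put $f_1'=c(x_2)f_1$ and $f_2'=b(x_1)e(\phi(x_1)x_2)f_2$. Moving the base point, we see that
\begin{equation}\label{twist}
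\E_{x,y}e(-\phi(x_1-P)Q)\,f_3(x_1,x_2)f_2'(x_1-P,x_2)f_1'(x_1,x_2-Q)
\end{equation}
is large. By Lemma \ref{corner}(ii) and stashing, we may replace $f_1'$ by a function $b'(x_1)e(\psi(x_1)x_2)$. Fix $x_2$, shift $x_1$ by $P$, and conjugate. This shows that $\phi$ is detected on a large subset of $E$. Replace $E$ by that subset.

In case (B) we check that $\phi$ is symmetric, using the argument of Green and Tao \cite{GT1}. By \eqref{freq} and Cauchy--Schwarz,
$$\E_{x,x',z}b(x)\overline{b(x')}D(x+z)\overline{D(x'+z)}\,e\big((\phi(x)-\phi(x'))z\big)\gtrsim1$$
for some $b$ supported on $E$. Substitute $z=z'-x-x'$ and fix $z'$. The only factor depending on both $x$ and $x'$ is $e(\phi(x')x-\phi(x)x')$, as required.

In both cases Lemma \ref{detected} shows that $\phi$ is constant on a large subset of $E$. Returning to \eqref{freq}, we see that $\cR$ is large with the original $f_1,f_2,f_3$ and with $f_0=b(x_1)c'(x_2)$ for some $b,c'$. So \eqref{twist} is large with $\phi=0$ and $f_1'=c'(x_2)f_1$. Lemma \ref{corner}(i) gives a function $c''$ with
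$$1\lesssim\|c''(x_2)f_1\|_{0,1}\le\|c''(x_2)f_1\|_{1,1}\le\|f_1\|_{1,1}.$$
This proves \eqref{step}. \qed

\section{Equidistribution of the Bilinear Phase}\label{equi}

We now prove Proposition \ref{key}. Nothing from Section \ref{pet}, and no lemma from Section \ref{lower}, is used.

\subsection{Quasimorphisms and Negligible Phases}
A \emph{quasimorphism} is a map $\psi\colon\Z\to\T$ such that $\psi(m+n)-\psi(m)-\psi(n)$ takes few values. Sums of $O(1)$ quasimorphisms are quasimorphisms. So is $n\mapsto b\psi(an)$, uniformly in the integers $a,b$. We call $\psi$ \emph{$(X,Y)$-small} if $\psi([\pm X])$ is covered by few arcs of length $1/Y$.

\begin{lemma}\label{small}
A quasimorphism that maps a large subset of $[\pm X]$ into few arcs of length $1/Y$ is $(X,Y)$-small. Whether a quasimorphism $\psi$ is small is unaffected by multiplying $X$ or $Y$ by $K^{O(1)}$, by adding a function with few values, or by passing to $j\psi(j'\cdot)$ for integers $0<|j|,|j'|\lesssim1$.
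\end{lemma}
\begin{proof}
If $Z\subseteq[\pm X]$ is large, then few translates of $Z-Z$ cover $[\pm X]$, by Ruzsa's covering lemma \cite{TV}. This gives the first claim. The rest follows, since $j'\cdot[\pm X]$ and $[\pm X]$ are large in $[\pm|j'|X]$, and the preimage of an arc under multiplication by $j$ consists of $|j|$ arcs.
\end{proof}

For $I\subseteq[n]$ write $x_I=\prod_{i\in I}x_i$. A \emph{phase} in $n=O(1)$ variables is a function
$$T(x)=\sum_{\emptyset\ne I\subsetneq[n]}\psi_I(x_I)\,x_{I^c}$$
with quasimorphisms $\psi_I$. It is \emph{negligible} on a box $B=\prod_i[\pm X_i]$ if $\E_{x\in B}e(T(x))b(x)$ is large for some $b$ of lower order. Part (i) below is an analogue of the subadditivity of analytic rank \cite{Lo}.

\begin{lemma}\label{neg}
\leavevmode
\begin{itemize}
\item[(i)] The sum and the difference of two phases negligible on $B$ are negligible on $B$.
\item[(ii)] Let $J_1,\dots,J_n$ partition $O(1)$ new variables $z$ into nonempty sets. Let $\mu(z)=(a_1z_{J_1},\dots,a_nz_{J_n})$ with $a_i\in\Z$, and let $B'$ be a box with $\mu(B')\subseteq B$. If $T$ is negligible on $B$, then $T\circ\mu$ is negligible on $B'$, uniformly in the $a_i$.
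\item[(iii)] If $\psi$ is $(X,Y)$-small, then $\psi(x_1)x_2$ is negligible on $[\pm X]\times[\pm Y]$.
\item[(iv)] Suppose that $\log X_i\asymp\log M$ for all $i$. If $\psi(x_I)x_{I^c}$ is negligible on $B$, then $\psi$ is $(X_I,X_{I^c})$-small.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $k\in\Z^n$. We have $\psi_I((x+k)_I)=\sum_{J\subseteq I}\psi_I(x_Jk_{I\setminus J})+\xi_I$, where $\xi_I$ takes few values and depends only on $(x_i)_{i\in I}$. The indicator of a joint level set of the $\xi_I$ has lower order. On such a set, $T(x+k)-T(x)$ is a sum of terms that each omit a variable. The indicator of a box also has lower order. So if $g=e(T)b1_B$ with $b$ of lower order, then
\begin{equation}\label{translate}
g(x+k)=e(T(x))\cdot(\text{a sum of few functions of lower order}).
\end{equation}

For (i), let $g_1,g_2$ be such functions witnessing that $T_1$ and $\pm T_2$ are negligible. Then
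$$\Big|\sum_{k\in B-B}\sum_xg_1(x)g_2(x+k)\Big|=\Big|\sum g_1\Big|\Big|\sum g_2\Big|\gtrsim|B|^2.$$
Pigeonhole $k$ and apply \eqref{translate} to $g_2$.

For (ii), write $\sum g=\sum_{k\in B-B}\E_{z\in B'}g(\mu(z)+k)$, pigeonhole $k$, and apply \eqref{translate}. Composition with $\mu$ preserves lower order.

For (iii), choose a large set $Z\subseteq[\pm X]$ on which $\psi$ is within $1/(100Y)$ of a constant $\theta$, and take $b=1_Z(x_1)e(-\theta x_2)$.

For (iv), put $h=x^0-x^1$. By \eqref{CS}, $\E_{x^0,x^1}e(\theta h_{I^c})$ is large, where
$$\theta=\sum_{\omega\in\{0,1\}^I}(-1)^{|\omega|}\psi(x_I^\omega).$$
The difference $\theta-\psi(h_I)$ takes few values. Apply Lemma \ref{weyl} in the variables outside $I$. We obtain a large set $\mathcal H\subseteq B''=\prod_{i\in I}[\pm2X_i]$ on which $\psi(h_I)$ lies in few arcs of length $1/X_{I^c}$.

By Lemma \ref{weyl} again, for $0<\eta<1/2$ the set of $\gamma\in\T$ with $|\E_{h\in B''}e(\gamma h_I)|\ge\eta$ has measure at most $\eta^{-O(1)}/X_I$. (If some $X_i\le\eta^{-O(1)}$, this bound is trivial.) Hence $\int_\T|\E_he(\gamma h_I)|^m\,d\gamma\ll1/X_I$ for some $m=O(1)$. So a sum of $m$ independent copies of $h_I$ takes each value with probability $O(1/X_I)$. The sums arising from $\mathcal H^m$ therefore fill a large subset of $[\pm O(X_I)]$. This subset is mapped by $\psi$ into few arcs of length $1/X_{I^c}$, and Lemma \ref{small} finishes the proof.
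\end{proof}

\subsection{Ruling Out Derivations}
Put $m=10d^2$, $U=\lfloor M^{1/m}\rfloor$ and $V=U^2$. Call a quasimorphism $\psi$ \emph{linear} if $\psi(n)-\theta n$ is $(V,V)$-small for some $\theta\in\T$. Call it \emph{locally linear on $(X,Y)$} if $b\psi(a\cdot)$ is linear for all integers $|a|\le X/V$ and $|b|\le Y/V$. An $(X,Y)$-small quasimorphism is locally linear on $(X,Y)$, with $\theta=0$. Recall that $\nabla_{u,v}\psi(n)=v\psi(un)-u\psi(vn)$.

\begin{lemma}\label{deriv}
Let $X,Y\ge V^4$ and let $\psi$ be a quasimorphism. If $\nabla_{u,v}\psi$ is locally linear on $(X/V,Y/V)$ for all integers $0\le u,v\le V$, then $\psi$ is locally linear on $(X,Y)$.
\end{lemma}
\begin{proof}
Call $\gamma\in\T$ \emph{major} if $\|q\gamma\|\lesssim V^{-2}$ for some $1\le q\lesssim1$. If $\gamma$ is major then $n\mapsto\gamma n$ is $(V,V)$-small. The converse holds by Lemma \ref{neg}(iii), \eqref{CS} and Lemma \ref{weyl}.

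Fix $|a|\le X/V^2$, $|b|\le Y/V^2$ and $v\in\{1,V\}$, and put $\rho=b\psi(a\cdot)$. For each $0\le u\le V$ there is $\lambda(u)$ such that
$$n\mapsto v\rho(un)-u\rho(vn)-\lambda(u)n$$
is $(V,V)$-small, and we may take $\lambda(0)=0$. If $u_1+u_2=u_3+u_4$, then $(\nabla_{u_1,v}+\nabla_{u_2,v}-\nabla_{u_3,v}-\nabla_{u_4,v})\rho$ takes few values. So $\lambda(u_1)+\lambda(u_2)-\lambda(u_3)-\lambda(u_4)$ is major. By Lemma \ref{stable} there is $\theta$ such that $\lambda(u)-\theta u$ is major for all $0\le u<V$. Hence there is an integer $L\lesssim1$ such that, for each of these $u$, the map
$$n\mapsto v\rho(un)-u\big(\rho(vn)+\theta n\big)$$
sends $[\pm V]$ into $L$ arcs of length $1/V$.

We now regard this expression as a function of $u$. Let $n_0\in\{1,\lfloor V/L\rfloor\}$. For each $u$, two of the points $0,n_0,\dots,Ln_0$ are sent to the same arc. The same two points $jn_0\ne j'n_0$ work for a large set of $u$. For those $u$,
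$$\|v\rho(ujn_0)-v\rho(uj'n_0)-\theta'u\|\le1/V,$$
where $\theta'$ does not depend on $u$. By Lemma \ref{small}, $u\mapsto v\rho((j-j')n_0u)-\theta'u$ is $(V,V)$-small. Choose $\theta''$ with $(j-j')\theta''=\theta'$. By the same lemma, $u\mapsto v\rho(n_0u)-\theta''u$ is $(V,V)$-small. So $v\rho(n_0\cdot)$ is linear, and then so is $v\rho(2Ln_0\cdot)$.

Put $V'=2L\lfloor V/L\rfloor\in[V,2V]$. We have shown that $vb\,\psi(v'a\cdot)$ is linear for $v\in\{1,V\}$, $v'\in\{1,V'\}$ and all $a,b$ as above. Every integer in $[\pm X/V]$ is $a_0+V'a_1$ with $|a_i|\le X/V^2$. Every integer in $[\pm Y/V]$ is $b_0+Vb_1$ with $|b_i|\le Y/V^2$. Up to a function with few values, $(b_0+Vb_1)\psi((a_0+V'a_1)\cdot)$ is thus a sum of four linear quasimorphisms, so it is linear.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\emph{Step 1: extending $\phi$.} By Ruzsa's covering lemma, $G_1=(E-E)+\mathcal X$ for a set $\mathcal X$ with few elements. For $n\in G_1$ choose $x(n)\in\mathcal X$ with $n-x(n)\in E-E$, and put $\Phi(n)=\tilde\phi(n-x(n))$. Then
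$$\Phi(n+n')-\Phi(n)-\Phi(n')=\tilde\phi\big(x(n)+x(n')-x(n+n')\big),$$
so $\Phi$ is a quasimorphism when regarded as a periodic function on $\Z$. If $n$ is a sum of at most $2^d$ elements of $E-E$, then $\tilde\phi(n)-\Phi(n)=\tilde\phi(x(n))$, which takes few values. In particular, $\phi-\Phi$ takes few values on $E$. It suffices to show that $\Phi$ takes few values.

\emph{Step 2: Weyl differencing.} Let $W(y)$ be the function averaged in the proposition, defined for all $y\in\Z$. For a suitable $M'=\lfloor M/K^C\rfloor$ and some $y_0$, the average $\E_{h\in[M']^d}W(y_0+\sum h_i)$ is large. Apply \eqref{CS} and fix $h^0$. We obtain $y\in\Z$ and a large product of intervals $B_0\subseteq[\pm M]^d$ such that
$$\E_{h\in B_0}\prod_\omega\cC^{d-|\omega|}W(y+\omega\cdot h)$$
is large. The terms $\alpha P+\beta Q$ cancel.

Where the product is nonzero, every $P(y+\omega\cdot h)+t$ lies in $E-E$, so differences may be taken inside $\tilde\phi$. In the Leibniz expansion of $\partial_h(\tilde\phi(P+t)Q)$, a term vanishes if more than $d_1$ differences fall on the first factor or more than $d_2$ on the second. So the product equals
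$$e\Big(\sum_{|I|=d_1}\tilde\phi(d_1!\,p_0h_I)\,d_2!\,q_0h_{I^c}\Big)\prod_\omega w\big(P(y+\omega\cdot h)+t\big).$$
Each difference $\tilde\phi(d_1!\,p_0h_I)-d_1!\,p_0\Phi(h_I)$ takes few values and depends only on $(h_i)_{i\in I}$. Pigeonholing these values introduces only a factor of lower order. The Fourier coefficients of $w$ have $\ell^1$ norm at most $1$, and $e(\gamma P(y+\omega\cdot h))$ has lower order because $d_1<d$. We conclude that
$$\sum_{|I|=d_1}\chi(h_I)h_{I^c},\qquad\chi=d_1!\,d_2!\,p_0q_0\Phi,$$
is negligible on $[\pm M]^d$.

If $d_1=d_2$, then $\phi$ is symmetric. By Step 1 and periodicity, $\Phi(x)x'-\Phi(x')x$ is negligible on $[\pm LN_1]^2$, uniformly in the positive integer $L$. By Lemma \ref{neg}(i) and (ii), $\chi(h_I)h_{I^c}-\chi(h_{I^c})h_I$ is negligible on $[\pm M]^d$. So we may discard the sets $I$ with $1\notin I$, provided we double $\chi$.

In both cases we now have a negligible phase
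$$T(h)=\sum_{I\in\mathcal I}\chi(h_I)h_{I^c}$$
on $[\pm M]^d$. Here $\chi$ is a fixed nonzero integer multiple of $\Phi$, and $\mathcal I$ is a family of $d_1$-element sets that contains $I_0=[d_1]$ but not $I_0^c$.

\emph{Step 3: isolating one term.} For each of the $k=d_1d_2$ pairs $(i,j)\in I_0\times I_0^c$, choose integers $0\le u_{ij},v_{ij}\le V$. For each pair, either multiply $(h_i,h_j)$ by $(u_{ij},v_{ij})$, with sign $+$, or multiply it by $(v_{ij},u_{ij})$, with sign $-$. This gives $2^k$ substitutions. By Lemma \ref{neg}(i) and (ii), the signed sum of the resulting phases is negligible on
$$[\pm M/V^{d_2}]^{I_0}\times[\pm M/V^{d_1}]^{I_0^c}.$$
If $I\ne I_0,I_0^c$, then some pair $(i,j)$ lies entirely inside or entirely outside $I$. Its two options give the same $I$-term, so these terms cancel. What remains is $\psi(h_{I_0})h_{I_0^c}$, where $\psi=\big(\prod_{i,j}\nabla_{u_{ij},v_{ij}}\big)\chi$.

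By Lemma \ref{neg}(iv), $\psi$ is $(M^{d_1}/V^k,M^{d_2}/V^k)$-small. This holds uniformly for all choices of the $u_{ij},v_{ij}$. Applying Lemma \ref{deriv} $k$ times shows that $\chi$ is locally linear on $(M^{d_1},M^{d_2})$.

\emph{Step 4: merging the terms.} Replace each $h_i$ in $T$ by a product of $m$ new variables $z$ in $[\pm U]$. By Lemma \ref{neg}(ii), a sum of $|\mathcal I|$ phases of the form
$$T_J=\chi(z_J)z_{J^c},\qquad|J|=md_1,$$
is negligible on $[\pm U]^{md}$. We claim that $T_J-T_{J'}$ is negligible for any two sets of size $md_1$. By Lemma \ref{neg}(i), we may assume that $J'$ is obtained from $J$ by removing one variable $u$ and inserting another variable $v$.

Choose variables $s$ in $J\cap J'$ and $s'$ outside $J\cup J'$, and fix all variables except $s,s'$. Then $z_J=asu$ and $z_{J^c}=bs'v$, with $|a|\le M^{d_1}/V$ and $|b|\le M^{d_2}/V$. By local linearity, $b\chi(an)=\theta n+\rho(n)$, where $\rho$ is $(V,V)$-small. The terms involving $\theta$ cancel, so
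$$T_J-T_{J'}=\big(v\rho(su)-u\rho(sv)\big)s'.$$
As a function of $s$, the bracket is $(U,U)$-small. By Lemma \ref{neg}(iii), there are functions $b_1(s)$ and $b_2(s')$ for which $\E_{s,s'}e(T_J-T_{J'})b_1b_2$ is large and positive. These functions depend on the fixed variables, but $b_1b_2$ still has lower order as a function of all the variables. Averaging proves the claim.

It follows that $|\mathcal I|\,T_J$ is negligible. Since $U^m\gg M$, Lemmas \ref{neg}(iv) and \ref{small} show that $\Phi$ is $(M^{d_1},M^{d_2})$-small. As $N_i\lesssim M^{d_i}$, it is $(N_1,N_2)$-small. But $\Phi$ has period $N_1$ and takes values in $\frac1{N_2}\Z/\Z$, so it takes few values. This proves Proposition \ref{key}, and with it Theorems \ref{count}, \ref{box} and \ref{popular}. \qed

\appendix

\section{Approximate Homomorphisms}

The first lemma is essentially due to Gowers \cite[Section 7]{G}. We include the proof because our moduli are arbitrary.

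\begin{lemma}\label{freiman}
If $E\subseteq G_1$, $\phi\colon E\to\widehat G_2$ and $\cN_2(\phi)$ is large, then $\phi$ is Freiman on a large subset of $E$.
\end{lemma}
\begin{proof}
Let $k=2^{d+2}$. The Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality \cite{TV} give a subset $\Gamma$ of the graph of $\phi$ with $|\Gamma|\gtrsim N_1$ and $|(k+1)\Gamma-k\Gamma|\lesssim N_1$. The translates $\Gamma+(0,\xi)$ are disjoint, so $\Xi=\{\xi:(0,\xi)\in k\Gamma-k\Gamma\}$ has few elements.

If $\xi\ne0$, then $\E_{n\in G_2}\cos(2\pi n\xi)=0$, so $\|n\xi\|\ge1/6$ for at least a third of all $n$. Choose greedily $O(\log K)$ elements $n_i$ such that every nonzero $\xi\in\Xi$ has $\|n_i\xi\|\ge1/6$ for some $i$. Pass to a subset of $\Gamma$ on which each $n_i\phi$ lies in a fixed arc of length $1/(7k)$. This loses a factor $(7k)^{O(\log K)}\lesssim1$. Any $\xi\in\Xi$ arising from the subset has $\|n_i\xi\|\le1/7$ for all $i$, and so is zero.
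\end{proof}

The second lemma applies the majority argument of Blum, Luby and Rubinfeld \cite{BLR} at each prime separately. Given $V$, let $\mathfrak M(L)$ be the set of points of $\T$ within $L/V^2$ of a rational with denominator at most $L$.

\begin{lemma}\label{stable}
Let $L\ge2$, and let $V\ge2L^3$ be an integer. Suppose that $\lambda\colon\{0,\dots,V\}\to\T$ satisfies $\lambda(0)=0$ and
$$\lambda(u_1)+\lambda(u_2)-\lambda(u_3)-\lambda(u_4)\in\mathfrak M(L)\qquad\text{whenever }u_1+u_2=u_3+u_4.$$
Then there is $\theta$ such that $\lambda(u)-\theta u\in\mathfrak M(L^{12})$ for all $0\le u<V$.
\end{lemma}
\begin{proof}
After subtracting a linear function we may assume that $\lambda(V)=0$, and regard $\lambda$ as a function on $\Z/V\Z$. Write
$$\lambda(u)+\lambda(v)-\lambda(u+v)=\rho(u,v)+\epsilon(u,v),$$
where $\rho(u,v)\in\mathbb Q/\Z$ has order at most $L$, and $\epsilon(u,v)$ is real with modulus at most $L/V^2$. The function $\gamma=\rho+\epsilon$ satisfies
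$$\gamma(u,v)+\gamma(u+v,v')=\gamma(v,v')+\gamma(u,v+v').$$
Since $4L/V^2<L^{-4}$, this identity holds for $\rho$ and $\epsilon$ separately. Averaging over $v'$ gives $\epsilon(u,v)=\eta(u)+\eta(v)-\eta(u+v)$, where $\eta(u)=\E_v\epsilon(u,v)$. As $|\eta|\le L/V^2$, we may replace $\lambda$ by $\lambda-\eta$. Now $\epsilon=0$, and it suffices to find $\theta$ such that $\lambda(u)-\theta u$ has order at most $L^{12}$.

Since $V\lambda(u)=\sum_v\rho(u,v)$, the values of $\lambda$ are rational. Let $\lambda_p$ and $\rho_p$ be the $p$-primary components of $\lambda$ and $\rho$. They vanish for all but finitely many primes $p$. Write $o(x)$ for the logarithm of the order of $x$, and put $\kappa_p=\E_{u,v}\,o(\rho_p(u,v))$. Then $\sum_p\kappa_p\le\log L$. The elements $x$ of $p$-power order with $o(x)\le10\kappa_p$ form a subgroup $H_p$. By Markov's inequality, $\rho_p(u,v)\in H_p$ with probability at least $9/10$.

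For every $u$ we have
$$\partial_u\lambda_p(v)-\partial_u\lambda_p(v')=\rho_p(u+v,v')-\rho_p(u+v',v),$$
and this lies in $H_p$ for at least $4/5$ of the pairs $(v,v')$. So one class $\lambda_p^*(u)$ modulo $H_p$ contains $\partial_u\lambda_p(v)$ for at least $4/5$ of all $v$. The identity $\partial_{u+u'}\lambda_p(v)=\partial_u\lambda_p(v+u')+\partial_{u'}\lambda_p(v)$ and a union bound show that $\lambda_p^*$ is additive. Thus $\lambda_p^*(u)=\theta_pu+H_p$ for some $\theta_p$ of $p$-power order. We take $\theta_p=0$ if $\lambda_p=0$.

Now $\lambda_p(u)-\theta_pu\in\rho_p(u,v)+H_p$ for at least $4/5$ of all $v$. Therefore
$$o(\lambda_p(u)-\theta_pu)\le10\kappa_p+\tfrac54\,\E_v\,o(\rho_p(u,v)).$$
Summing over $p$ gives $o(\lambda(u)-\theta u)\le12\log L$ with $\theta=\sum_p\theta_p$.
\end{proof}

\section{A Polynomial Cube with No Power Saving}\label{cubes}

\begin{proposition}
For every sufficiently large prime $N$ there is a set $A\subseteq\Z/N\Z$ of density $\exp(-O(\sqrt{\log N}))$ containing no configuration
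$$\Big\{x+\sum_{i\in I}y^i:I\subseteq[12],\ |I|\le4\Big\}\qquad\text{with }y\ne0.$$
\end{proposition}
\begin{proof}
We start from Behrend's construction \cite{Be}. Let $n=\lfloor\sqrt{\log N}\rfloor$ and $L=\lfloor N^{1/n}/4\rfloor$. Some sphere about the origin contains at least $L^{n-2}/n$ points of $\{0,\dots,L-1\}^n$. Reading these points as expansions in base $4L$ gives a set $B\subseteq\Z/N\Z$ of the required density. Any equality between two sums of four elements of $B$ also holds between their digit vectors. By averaging, there is $t$ such that $A=\{x:x^2-t\in B\}$ has at least $|B|$ elements.

Suppose that $A$ contains the configuration. Let $\mathbf v_I$ be the digit vector of $(x+\sum_{i\in I}y^i)^2-t$. The third differences of these residues with respect to $I$ vanish, and their second differences are $2y^{i+j}$. Passing to digit vectors, we get
$$\mathbf v_I=\mathbf v_\emptyset+\sum_{i\in I}\mathbf u_i+\sum_{\{i,j\}\subseteq I}\mathbf z_{i+j},$$
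where $\mathbf z_k$ depends only on $k$ and represents $2y^k$. Since $|\mathbf v_I|^2$ is constant, its fourth difference along any set $\{i,j,k,l\}$ vanishes:
$$\mathbf z_{i+j}\cdot\mathbf z_{k+l}+\mathbf z_{i+k}\cdot\mathbf z_{j+l}+\mathbf z_{i+l}\cdot\mathbf z_{j+k}=0.$$
Put $t_a=\mathbf z_{12-a}\cdot\mathbf z_{12+a}$. The sets $\{3,5,7,9\}$, $\{2,4,8,10\}$, $\{1,5,7,11\}$ and $\{2,4,6,12\}$ give
$$t_0+t_2+t_4=t_0+t_2+t_6=t_0+t_4+t_6=t_2+t_4+t_6=0.$$
Hence $|\mathbf z_{12}|^2=t_0=0$. So $2y^{12}=0$, and $y=0$.
\end{proof}

\end{document}
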